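\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title[Fixed Color Class Sizes via Second Moments]{Sampling Colorings with Fixed Color Class Sizes via Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

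\begin{abstract}
The Hajnal--Szemer\'edi theorem provides an equitable $q$-coloring of every graph of maximum degree $\Delta<q$. In 2026 Kuchukova, Perkins, and Povill showed that for fixed $q\ge 2\Delta$ such colorings can be sampled almost uniformly in polynomial time, and that for $q\ge 2\Delta+1$ so can colorings with slightly skewed class sizes. Their proof passes through a multivariate zero-free region and a local central limit theorem. We give a short, self-contained proof that needs neither. A one-step coupling bounds the variance of the class sizes, a conditioning turns them into independent shifted binomials, and Chebyshev's inequality does the rest. For skewed colorings the argument also covers $q=2\Delta\ge4$, and it lowers the exponent in the running time from $q$ to $(q+1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sampling with Global Constraints}
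A common way to sample objects that satisfy a global constraint is to drop the constraint, add weights so that it holds on average, and reject samples until it holds exactly. This approach has been used for independent sets of a given size by Davies and Perkins \cite{DP} and by Jain, Perkins, Sah, and Sawhney \cite{JPSS}, and for the Ising model at fixed magnetization by Carlson, Davies, Kolla, and Perkins \cite{CDKP}. The main task in the analysis is to bound the acceptance probability from below. This paper gives an elementary way to do so for proper colorings, where there is one constraint for each color.

\subsection{Colorings with Prescribed Class Sizes}
Without constraints, Jerrum \cite{Jerrum} showed how to sample $q$-colorings of graphs of maximum degree $\Delta$ when $q>2\Delta$, and Vigoda \cite{Vigoda} reached $q>11\Delta/6$. A very recent preprint \cite{Glauber} announces polynomial mixing for $q\ge\Delta+2$. We are interested in the following constrained problem.

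\begin{definition}[$\vec n$-colorings and equitable colorings]
Let $\vec n=(n_1,\dots,n_q)$ be a vector of non-negative integers with sum $n$. A proper $q$-coloring of an $n$-vertex graph is an \emph{$\vec n$-coloring} if it uses each color $i$ exactly $n_i$ times. It is \emph{equitable} if it uses each color $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$ times.
\end{definition}

Hajnal and Szemer\'edi \cite{HS} proved that equitable colorings exist for $q\ge\Delta+1$. Birken \cite{Birken} proved that $\vec n$-colorings exist when $\max_i n_i\le\lfloor n/(\Delta+1)\rfloor$, as conjectured by Kuchukova, Perkins, and Povill \cite{KPP}. Our aim is a simple proof of the two sampling theorems of \cite{KPP}.

\begin{definition}[Approximate sampling]
Let $0<\eps\le1/2$. An algorithm \emph{$\eps$-samples} from a finite set if its output is within total variation distance $\eps$ of the uniform distribution on that set. It may report failure, which counts toward this distance and so has probability at most $\eps$.
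\end{definition}

Throughout, $\Delta\ge1$ and $q$ are fixed, and $G=(V,E)$ is a graph with $n$ vertices and maximum degree at most $\Delta$. Implied constants, and the meaning of ``$n$ is large'', depend only on $q$ and $\Delta$ unless we say otherwise. Operations on real numbers have unit cost.

\begin{theorem}[Equitable Colorings]\label{thm:equitable}
For $q\ge2\Delta$, one can $\eps$-sample from the equitable $q$-colorings of $G$ in time $O\big(n^{(q+1)/2}\log(n/\eps)\log(1/\eps)\big)$.
\end{theorem}

\begin{theorem}[Skewed Colorings]\label{thm:skewed}
There is a constant $c=c(\Delta)>0$ with the following property. If $q\ge\max\{2\Delta,3\}$ and $\max_i n_i\le(1/q+c)n$, then one can $\eps$-sample from the $\vec n$-colorings of $G$ in time $O\big(n^{(q+1)/2}\log(n/\eps)\log(1/\eps)\big)$. Such colorings exist when $n$ is large; for smaller $n$ the algorithm detects whether there are any.
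\end{theorem}

Since $\log(n/\eps)=O(\log n\log(1/\eps))$, these statements contain Theorems 1.5 and 1.6 and Corollary~1.7 of \cite{KPP}. The skewed case is stated there for $q\ge2\Delta+1$ and $|n_i-n/q|<cn$, with running time $O(n^q\log n\log^2(1/\eps))$.

\subsection{Short Preliminaries: the Coloring Model}
We use the same weighted model as \cite{KPP}, normalized so that the weights sum to one.

\begin{definition}[Coloring model]
Let $\lambda=(\lambda_1,\dots,\lambda_q)$ be a probability vector with positive entries, called the \emph{fugacity}. Give the vertices independent colors with law $\lambda$, and let $\mu_\lambda$ be the law of the resulting coloring $\sigma$ conditioned on being proper. We write $X_i=|\sigma^{-1}(i)|$ and $\vec X=(X_1,\dots,X_q)$.
\end{definition}

Thus $\mu_\lambda(\sigma)$ is proportional to $\prod_i\lambda_i^{X_i(\sigma)}$, and all $\vec n$-colorings have the same probability. Rejection sampling from $\mu_\lambda$ is therefore correct for every $\lambda$, and only its speed is in question.

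\subsection{Variance in Place of Zero-Freeness}
We need to show that $\vec X=\vec n$ with probability $\Omega(n^{-(q-1)/2})$ for a suitable $\lambda$. In \cite{KPP} this comes from a local central limit theorem. That theorem rests on a complex zero-free region for the partition function, proved by extending an induction of Liu, Sinclair, and Srivastava \cite{LSS}. Shao and Shi \cite{SS} have since derived such regions from coupling independence. This offers another way to carry out the zero-freeness step, again by an induction with complex parameters, after which the Fourier analysis is still needed.

We bypass both steps, and we do not reprove either the zero-free region or the limit theorem. Inside a fixed independent set we find, for each $i<q$, linearly many vertices that can switch freely between the colors $i$ and $q$. Given the rest of the coloring, $X_1,\dots,X_{q-1}$ are independent shifted binomials. In the equitable case each of them has standard deviation of order $\sqrt n$, so it takes any value within $O(\sqrt n)$ of its mean with probability $\Omega(n^{-1/2})$. It only remains to place the conditional means within $O(\sqrt n)$ of the desired sizes, and the bound $\Var X_i=O(n)$ does this.

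The ingredients are classical. Conditioning outside a sparse set goes back to Dobrushin and Tirozzi \cite{DT}, and it is used in \cite{JPSS,KPP} to bound variances from below and characteristic functions from above. Davis and McDonald \cite{DM} and Penrose and Peres \cite{PP} split off a sum of independent variables to turn a central limit theorem into a local one. The point here is that for a lower bound of the right order, a variance estimate can replace the central limit theorem. We get this estimate from the edge dynamics of Dyer and Greenhill \cite{DG}, who showed by path coupling \cite{BD} that it mixes rapidly even for $q=2\Delta$. We include a short analysis of a weighted version, which also serves as our sampler.

\subsection{Sampling Skewed Colorings}
For equitable colorings the uniform fugacity has the right mean by symmetry. For skewed colorings the fugacity has to be found, and \cite{KPP} tries every point of a grid. We instead draw a coloring, lower the weights of the overused colors, raise those of the underused ones, and repeat $O(\log n)$ times. This is the stochastic approximation method of Robbins and Monro \cite{RM}, which Younes \cite{Younes} applied to Gibbs fields. Tuning weights before rejection, and treating the tuning as a convex problem, are also familiar from Boltzmann sampling \cite{BP,BBD}.

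\subsection{Organization}
Section~\ref{sec:variance} gives the sampler for $\mu_\lambda$ and the variance bound. Section~\ref{sec:point} bounds the acceptance probability and proves Theorem~\ref{thm:equitable}. Section~\ref{sec:skewed} finds the fugacity and proves Theorem~\ref{thm:skewed}. Figure~\ref{fig:outline} records the dependencies.

\begin{figure}[ht]
\[
\xymatrix@C=2em@R=1.5em{
\text{Path coupling}\ar[r] & \text{Variance bound}\ar[r]\ar[dr] & \text{Point probabilities}\ar[r] & \text{Rejection sampling}\\
& \text{Free vertices}\ar[ur]\ar[r] & \text{Choice of $\lambda$}\ar[ur] &
}
\]
\caption{Outline of the argument}\label{fig:outline}
\end{figure}

\section{The Variance Bound}\label{sec:variance}

In this section we specify the fugacities we allow and show that a Markov chain for $\mu_\lambda$ contracts Hamming distance. The sampler and the variance bound both follow.

\subsection{Flat fugacities}
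From now on assume $q\ge q_0:=\max\{2\Delta,3\}$. The one remaining case, $(\Delta,q)=(1,2)$, is treated directly in Subsection~\ref{sub:equitable}. Fix $\gamma=\gamma(\Delta)>1/q_0$ such that, with $\rho:=\gamma/(1-\Delta\gamma)$,
\[
(\Delta+1)\gamma<1\qquad\text{and}\qquad\delta:=1-(\Delta-1)(\rho+\rho^2)>0 .
\]
Such a $\gamma$ exists by continuity, because both inequalities hold at $\gamma=1/q_0$. This is clear for $\Delta=1$, and for $\Delta\ge2$ that value gives $\rho=1/\Delta$ and $\delta=1/\Delta^2$.

\begin{definition}[Flat fugacity]
A fugacity $\lambda$ is \emph{flat} if $\max_i\lambda_i\le\gamma$ and $\lambda_q\ge1/(4q)$.
\end{definition}

The uniform fugacity is flat. In Sections~\ref{sec:variance} and~\ref{sec:point}, $\lambda$ is any flat fugacity, and all estimates are uniform in $\lambda$. We write $N[v]$ for the set consisting of $v$ and its neighbors.

\begin{lemma}[Local estimates]\label{lem:local}
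Let $\ell=\max_k\lambda_k$, let $v\in V$, and let $i\ne j$ be colors. Under $\mu_\lambda$, conditioned on the colors outside $N[v]$,
\[
\lambda_i\big(1-(\Delta+1)\ell\big)^\Delta\ \le\ \P\big(\sigma(v)=i,\ j\notin\sigma(N[v])\big)\ \le\ \P\big(\sigma(v)=i\big)\ \le\ \frac{\lambda_i}{1-\Delta\ell}.
\]
\end{lemma}

\begin{proof}
Given all the other colors, $\sigma(v)$ has law $\lambda$ conditioned on avoiding at most $\Delta$ colors. This gives the upper bound. For the lower bound, the probability in question is at least the probability that independent colors on $N[v]$ give a proper coloring that lies in the event. Draw the color of $v$ first, and then those of its neighbors in turn. It suffices that $v$ gets color $i$, and that each neighbor avoids $j$ and the at most $\Delta$ colors already adjacent to it.
\end{proof}

\subsection{Edge dynamics}

\begin{definition}[Edge dynamics]
The \emph{blocks} are the edges of $G$, together with $\Delta-\deg v$ copies of $\{v\}$ for each vertex $v$. One step from $\sigma\in[q]^V$ picks a uniformly random block $B$ and gives its vertices independent colors with law $\lambda$, conditioned on no edge that meets $B$ being monochromatic. Let $P$ be the transition matrix.
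\end{definition}

Every vertex lies in exactly $\Delta$ blocks, and there are $M\le\Delta n$ blocks in all. Started from a proper coloring, the update of $B$ resamples it from $\mu_\lambda$ given the other colors. So the chain preserves properness, and each block update is reversible with respect to $\mu_\lambda$.

Let $d$ denote Hamming distance. For two laws on colorings, let $W$ be the least expected value of $d$ over all couplings of them. This is a metric.

\begin{lemma}[Contraction]\label{lem:contraction}
For all $\sigma,\tau\in[q]^V$ we have $W\big(P(\sigma,\cdot),P(\tau,\cdot)\big)\le(1-\delta/n)\,d(\sigma,\tau)$.
\end{lemma}

\begin{proof}
For a law $\nu$ on colors, let $\nu^a$ be $\nu$ conditioned on avoiding $a$. If $a\neq b$ and $\nu(a)\ge\nu(b)$, then $\nu^a\ge\nu^b$ at every color except $a$. Hence
\begin{equation}\label{eq:tv}
\|\nu^a-\nu^b\|_{\mathrm{TV}}\le\max\{\nu^a(b),\nu^b(a)\}.
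\end{equation}

By the triangle inequality we may assume that $\sigma$ and $\tau$ differ only at $v$, with $\sigma(v)=a$ and $\tau(v)=b$. Choose the same block $B$ in both chains. If $v\in B$, the two updates have the same law, and the distance drops to $0$.

Suppose $v\notin B$. Each edge leaving $B$ forbids one color at its endpoint in $B$. We pass from the update law for $\sigma$ to the update law for $\tau$ by changing this color from $a$ to $b$ on the edges $vw$ with $w\in B$, one edge at a time. In each of these laws a vertex of $B$, given the rest of $B$, has at most $\Delta$ forbidden colors, so it takes any one color with probability at most $\rho$.

We claim that the change on $vw$ moves the law on $B$ by at most $\rho+\rho^2$ in the metric $W$. Let $\nu$ be the law of the color of $w$ when the constraint from $vw$ is dropped. Before and after the change this color has law $\nu^a$ and $\nu^b$, so by \eqref{eq:tv} we can make it disagree with probability at most $\rho$. If $B$ has a second vertex $u$, let $\xi$ be $\lambda$ conditioned on the constraints that $u$ receives from outside $B$. The change on $vw$ does not affect $\xi$, and if $w$ has color $s$ then the color of $u$ has law $\xi^s$. So we can make $u$ agree whenever $w$ does and, by \eqref{eq:tv}, disagree with probability at most $\rho$ otherwise. This proves the claim.

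The vertex $v$ has at most $\Delta$ neighbors, and each lies in $\Delta-1$ blocks that avoid $v$. The expected distance after one step is therefore at most
\[
1-\frac{\Delta}{M}+\frac{\Delta(\Delta-1)(\rho+\rho^2)}{M}=1-\frac{\Delta\delta}{M}\le1-\frac{\delta}{n}.\qedhere
\]
\end{proof}

\subsection{Consequences of contraction}

\begin{corollary}[Sampler and variance]\label{cor:variance}
\leavevmode
\begin{enumerate}
\item[(a)] One can sample from $\mu_\lambda$ to within total variation distance $\eta\le1/2$ in time $O(n\log(n/\eta))$.
\item[(b)] Under $\mu_\lambda$ we have $\Var X_i=O(\lambda_in)$ for every color $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A step takes time $O(1)$. After $t$ steps from any start, the chain can be coupled to agree with a stationary copy except with probability $n(1-\delta/n)^t$.

(b) We use Chen's argument \cite{Chen} for the spectral gap. Restrict $P$ to proper colorings, and let $f$ be a non-constant eigenfunction with eigenvalue $\zeta$. By Lemma~\ref{lem:contraction}, the Lipschitz constants with respect to $d$ satisfy $|\zeta|\Lip(f)=\Lip(Pf)\le(1-\delta/n)\Lip(f)$. So the spectral gap is at least $\delta/n$. If $\sigma\sim\mu_\lambda$ and $\sigma'$ is the next state, it follows that
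\[
\Var X_i\le\frac{n}{2\delta}\,\E\big[(X_i(\sigma')-X_i(\sigma))^2\big].
\]
The square is at most $4$, and it vanishes unless color $i$ appears on the chosen block in $\sigma$ or in $\sigma'$. Given the block, both colorings have law $\mu_\lambda$, so this has probability $O(\lambda_i)$ by Lemma~\ref{lem:local}.
\end{proof}

\section{Point Probabilities}\label{sec:point}

In Subsection~\ref{sub:free} we find independent binomials inside a random coloring. In Subsection~\ref{sub:lower} we combine them with the variance bound, and in Subsection~\ref{sub:equitable} we sample equitable colorings.

\subsection{Free vertices}\label{sub:free}
Greedily choose a set $U$ of at least $n/(\Delta^2+1)$ vertices at pairwise distance at least $3$. Split it as evenly as possible into $U_1,\dots,U_{q-1}$. These sets are used only in the analysis.

\begin{definition}[Free vertex, skeleton]
In a proper coloring $\sigma$, a vertex $v\in U_i$ is \emph{free} if $v$ has color $i$ or $q$ and no neighbor of $v$ has either color. The \emph{skeleton} $S$ is the partial coloring obtained by erasing the colors of the free vertices. For $i<q$, let $m_i$ be the number of free vertices in $U_i$, and let $z_i$ be the number of vertices of color $i$ in $S$.
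\end{definition}

Put $p_i=\lambda_i/(\lambda_i+\lambda_q)$, and note that
\begin{equation}\label{eq:p}
p_i\ge\lambda_i\qquad\text{and}\qquad1-p_i\ge\lambda_q\ge1/(4q).
\end{equation}

\begin{lemma}[Binomial structure]\label{lem:skeleton}
Let $\sigma\sim\mu_\lambda$.
\begin{enumerate}
\item[(a)] Given $S$, the variables $X_1,\dots,X_{q-1}$ are independent, and $X_i-z_i\sim\Bin(m_i,p_i)$.
\item[(b)] For some $\beta=\beta(q,\Delta)>0$, we have $\min_{i<q}m_i\ge\beta n$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Switching a free vertex of $U_i$ between $i$ and $q$ keeps the coloring proper. Since $U$ is independent, it also keeps the set of free vertices the same. So the colorings with skeleton $S$ are exactly those obtained by giving each erased vertex of each $U_i$ one of the colors $i$ and $q$. The weight of a coloring is a product over vertices, so these choices are independent, and $i$ is chosen with probability $p_i$.

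(b) Whether $v\in U$ is free depends only on the colors in $N[v]$, and these sets are disjoint. By Lemma~\ref{lem:local}, $v$ is free with probability at least $\lambda_q(1-(\Delta+1)\gamma)^\Delta=\Omega(1)$, whichever other vertices are free. Hence $m_i$ stochastically dominates a binomial variable with mean $\Omega(n)$, and such a variable exceeds half its mean with probability $1-O(1/n)$.
\end{proof}

\subsection{The lower bound}\label{sub:lower}
We use a standard estimate for the binomial distribution.

\begin{lemma}[Binomial point probabilities]\label{lem:binomial}
For $0<p<1$ and integers $m\ge1$ and $0\le k\le m$,
\[
\P\big(\Bin(m,p)=k\big)\ge\frac1{4\sqrt m}\exp\left(-\frac{(k-mp)^2}{mp(1-p)}\right).
\]
\end{lemma}

\begin{proof}
Let $s=k/m$. By Chebyshev's inequality, $\Bin(m,s)$ puts mass at least $3/4$ on the at most $3\sqrt m$ integers within $\sqrt m$ of $k$. Its mode $k$ therefore has mass at least $1/(4\sqrt m)$. Finally, $y\le e^{y-1}$ gives (with $0^0=1$)
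\[
\frac{\P(\Bin(m,s)=k)}{\P(\Bin(m,p)=k)}=\Big(\frac sp\Big)^k\Big(\frac{1-s}{1-p}\Big)^{m-k}\le\exp\left(\frac{m(s-p)^2}{p(1-p)}\right).\qedhere
\]
\end{proof}

The next proposition takes the place of the local central limit theorem. Its second alternative will let us handle very small color classes in Section~\ref{sec:skewed}.

\begin{proposition}[Acceptance probability]\label{prop:point}
Suppose that $|\E X_i-n_i|\le C\sqrt{\lambda_in}$ for all $i<q$. Suppose also that either $\lambda$ is uniform or $\P(X_i\le n_i\text{ for all }i<q)\ge1/2$. Then for $n\ge n_0(C,q,\Delta)$,
\[
\P(\vec X=\vec n)=\Omega_C\big(n^{-(q-1)/2}\big).
\]
\end{proposition}

\begin{proof}
Let $k_i=n_i-z_i$ be the number of free vertices that must receive color $i$. Then $k_i-m_ip_i=n_i-\E[X_i\mid S]$. The variable $\E[X_i\mid S]$ has mean $\E X_i$ and variance at most $\Var X_i=O(\lambda_in)$. By Chebyshev's inequality and Lemma~\ref{lem:skeleton}(b), with probability at least $3/4$ the skeleton satisfies
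\begin{equation}\label{eq:good}
m_i\ge\beta n\qquad\text{and}\qquad|k_i-m_ip_i|=O_C\big(\sqrt{\lambda_in}\big)\qquad\text{for all }i<q.
\end{equation}
For such a skeleton $m_i(1-p_i)=\Omega(n)$, so $k_i\le m_i$. If $\lambda$ is uniform, then also $m_ip_i=\Omega(n)$, so $k_i\ge0$. Under the other alternative, $k_i\ge n_i-X_i\ge0$ for all $i<q$ with probability at least $1/2$. In both cases, with probability at least $1/4$ the skeleton satisfies \eqref{eq:good} and $0\le k_i\le m_i$ for all $i<q$.

Fix such a skeleton. By \eqref{eq:p} we have $m_ip_i(1-p_i)=\Omega(\lambda_in)$, so Lemma~\ref{lem:binomial} gives $\P(X_i=n_i\mid S)=\Omega_C(n^{-1/2})$. These $q-1$ events are independent given $S$, and together they force $X_q=n_q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equitable}}\label{sub:equitable}
If $(\Delta,q)=(1,2)$, then $G$ consists of a matching and isolated vertices. We choose one of the two colorings of each edge by a fair coin, and color the isolated vertices equitably and uniformly at random. If $n$ is bounded, we list all colorings. So let $q\ge q_0$ and let $n$ be large.

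Take $\lambda$ uniform, so that $\E X_i=n/q$ by symmetry. By Proposition~\ref{prop:point}, a sample from $\mu_\lambda$ is equitable with probability $\Omega(n^{-(q-1)/2})$. Hence among $R=O(n^{(q-1)/2}\log(1/\eps))$ independent samples there is an equitable one with probability at least $1-\eps/2$. We output the first, which is exactly uniform, and report failure if there is none.

Now replace each exact sample by one from Corollary~\ref{cor:variance}(a) with $\eta=\eps/(2R)$. Coupling the two procedures sample by sample shows that the output law changes by at most $\eps/2$. The total time is $O(Rn\log(nR/\eps))=O(n^{(q+1)/2}\log(n/\eps)\log(1/\eps))$. \qed

\section{Sampling Skewed Colorings}\label{sec:skewed}

It remains to steer the mean of $\vec X$. In Subsection~\ref{sub:exist} we show that a suitable fugacity exists, in Subsection~\ref{sub:find} we approximate it, and in Subsection~\ref{sub:finish} we finish the proof. We assume throughout that $n$ is large.

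\subsection{Existence of the fugacity}\label{sub:exist}
Fix $r=r(\Delta)>0$ with $e^{2r}<\min\{2,\gamma q_0\}$, and let $c>0$ be small enough that $e^{2r}(1/q_0+2c)\le\gamma$. We will decrease $c$ in Lemma~\ref{lem:exist}; no implied constant in this subsection depends on it.

\begin{definition}[Target]
A \emph{target} is a vector $x$ of $q$ positive reals with sum $n$ such that $\max_ix_i\le(1/q+2c)n$ and $x_q\ge n/(2q)$.
\end{definition}

Given a target, define a random vector $Y\in\R^{q-1}$ and a box $\Theta\subset\R^{q-1}$ by
\[
Y_i=\frac{X_i-x_i}{\sqrt{x_i}},\qquad\Theta=\prod_{i<q}\big[-r\sqrt{x_i},\,r\sqrt{x_i}\,\big].
\]
For $\theta\in\Theta$ set $\theta_q=0$, and let $\lambda=\lambda(\theta)$ be the fugacity with $\lambda_i$ proportional to $x_ie^{\theta_i/\sqrt{x_i}}$. Then $e^{-2r}x_i\le\lambda_in\le e^{2r}x_i$, so $\lambda$ is flat. A subscript $\theta$ refers to the measure $\mu_{\lambda(\theta)}$, and $|\cdot|$ is the Euclidean norm.

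The measure $\mu_{\lambda(\theta)}$ is $\mu_{\lambda(0)}$ reweighted by $e^{\theta\cdot Y}$. So the function $F(\theta)=\log\E_0e^{\theta\cdot Y}$ has gradient $\E_\theta Y$ and Hessian $\Cov_\theta Y$. For some $\alpha,L>0$ depending only on $q$ and $\Delta$,
\begin{equation}\label{eq:hessian}
\tr\Cov_\theta Y\le L\qquad\text{and}\qquad\Cov_\theta Y\succeq\E_\theta\Cov_\theta(Y\mid S)\succeq\alpha I\qquad\text{for all }\theta\in\Theta.
\end{equation}
The first bound follows from Corollary~\ref{cor:variance}(b). The second follows from the law of total covariance, Lemma~\ref{lem:skeleton} and \eqref{eq:p}, since $\Cov_\theta(Y\mid S)$ is diagonal with entries $m_ip_i(1-p_i)/x_i$.

\begin{lemma}[Every target is a mean]\label{lem:exist}
If $c=c(\Delta)$ is small enough, then for every target there is $\theta^*\in\Theta$ with $\nabla F(\theta^*)=0$.
\end{lemma}

\begin{proof}
Let $\theta^*$ minimize $F$ on $\Theta$. We first allow $c$ to depend on $q$. A target has $x_i=(1+O(c))n/q$ for all $i$. So the point $\theta^0$ with $\theta^0_i=\sqrt{x_i}\log(x_q/x_i)=O(c\sqrt n)$ lies in $\Theta$ when $c$ is small. The fugacity $\lambda(\theta^0)$ is uniform, so $|\nabla F(\theta^0)|=O(c\sqrt n)$. By \eqref{eq:hessian},
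\[
0\ge F(\theta^*)-F(\theta^0)\ge\frac\alpha2|\theta^*-\theta^0|^2-|\nabla F(\theta^0)|\,|\theta^*-\theta^0|.
\]
Hence $|\theta^*|=O(c\sqrt n)$. For small $c$ this puts $\theta^*$ in the interior of $\Theta$, and so $\nabla F(\theta^*)=0$.

To remove the dependence on $q$, choose $Q=Q(\Delta)>6(\Delta+1)$ with $(1-6(\Delta+1)/Q)^{\Delta+1}\ge e^{-r}$. Take $c\le1/Q$ small enough for each of the finitely many $q<Q$. Now let $q\ge Q$, so that $\lambda=\lambda(\theta^*)$ has all entries at most $2(1/q+2c)\le6/Q$. If $\nabla F(\theta^*)\ne0$, then there are $i,j\in[q]$ with $\E_{\theta^*}X_i<x_i$ and $\E_{\theta^*}X_j>x_j$, because $\vec X$ and $x$ both sum to $n$. By minimality, $\theta^*_i=r\sqrt{x_i}$ unless $i=q$, and $\theta^*_j=-r\sqrt{x_j}$ unless $j=q$. As $i\ne j$, we get $\lambda_i/\lambda_j\ge e^rx_i/x_j$. But then Lemma~\ref{lem:local}, summed over the vertices, gives the contradiction
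\[
\frac{\E_{\theta^*}X_i}{\E_{\theta^*}X_j}\ge e^{-r}\,\frac{\lambda_i}{\lambda_j}\ge\frac{x_i}{x_j}.\qedhere
\]
\end{proof}

\subsection{Finding the fugacity}\label{sub:find}
Fix $c$ as in Lemma~\ref{lem:exist}. Let $\Pi$ be the nearest-point projection onto $\Theta$, which truncates each coordinate to its interval.

\begin{definition}[Tuning]
Start at $\theta=0$. One \emph{tuning step} draws $\sigma\sim\mu_{\lambda(\theta)}$ and replaces $\theta$ by $\theta'=\Pi\big(\theta-Y(\sigma)/L\big)$.
\end{definition}

\begin{lemma}[Convergence of tuning]\label{lem:tuning}
There is $K=K(q,\Delta)$ such that, for every target, the point $\theta$ reached after $O(\log n)$ tuning steps satisfies $\E_\theta|Y|^2\le K$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
The map $T(\theta)=\theta-\nabla F(\theta)/L$ fixes $\theta^*$. By \eqref{eq:hessian}, its Jacobian is symmetric with eigenvalues in $[0,\kappa]$, where $\kappa=1-\alpha/L<1$. So $T$ is $\kappa$-Lipschitz on the convex set $\Theta$. Given $\theta$, the vector $\theta-Y/L$ has mean $T(\theta)$, and $\Pi$ does not increase its distance to $\theta^*$. Therefore
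\[
\E\big[\,|\theta'-\theta^*|^2\bigm|\theta\,\big]\le|T(\theta)-\theta^*|^2+\frac{\tr\Cov_\theta Y}{L^2}\le\kappa^2|\theta-\theta^*|^2+\frac1L .
\]
Initially $|\theta-\theta^*|^2\le r^2n$, so after $O(\log n)$ steps $\E|\theta-\theta^*|^2=O(1)$. Finally, \eqref{eq:hessian} gives
\[
\E_\theta|Y|^2=\tr\Cov_\theta Y+|\nabla F(\theta)|^2\le L+L^2|\theta-\theta^*|^2,
\]
and Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:skewed}}\label{sub:finish}
For bounded $n$ we list all colorings, so let $n$ be large. Relabel the colors so that $n_q$ is the largest entry of $\vec n$. We aim slightly below the other entries. Put $A=\sqrt{2K}$ and define $x$ by
\[
x_i+A\sqrt{x_i}=n_i+1\quad(i<q),\qquad x_q=n-\sum_{i<q}x_i .
\]
Then $x_i\ge(1+A)^{-2}$ for $i<q$, and $x_i=n_i+O(\sqrt n)$ for all $i$. In particular $x$ is a target.

Suppose that $\theta\in\Theta$ satisfies $\E_\theta|Y|^2\le K$. By Markov's inequality, $|Y|<A$ with probability at least $1/2$. In that event $X_i<n_i+1$, and hence $X_i\le n_i$, for all $i<q$. Moreover, for $i<q$,
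\[
|\E_\theta X_i-n_i|\le\sqrt{Kx_i}+A\sqrt{x_i}+1=O(\sqrt{x_i})=O\big(\sqrt{\lambda_in}\big).
\]
So Proposition~\ref{prop:point} gives $\P_\theta(\vec X=\vec n)=\Omega(n^{-(q-1)/2})$. Such a $\theta$ exists by Lemma~\ref{lem:tuning}, so $G$ has an $\vec n$-coloring.

A \emph{round} of the algorithm tunes $\theta$ as in Lemma~\ref{lem:tuning} and then draws $\lceil n^{(q-1)/2}\rceil$ further samples from $\mu_{\lambda(\theta)}$. A round produces an $\vec n$-coloring with probability $\Omega(1)$, so $O(\log(1/\eps))$ independent rounds produce one with probability at least $1-\eps/2$. We output the first one drawn. It is exactly uniform, because every sample, given all earlier ones, has a law that is constant on $\vec n$-colorings.

In all we draw at most $R=O(n^{(q-1)/2}\log(1/\eps))$ samples, each at a flat fugacity. As in Subsection~\ref{sub:equitable}, using Corollary~\ref{cor:variance}(a) with $\eta=\eps/(2R)$ for each of them adds at most $\eps/2$ to the error and gives the stated running time. \qed

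\end{document}
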